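\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\wt}{wt}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\K}{\mathrm K}
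\newcommand{\V}{\mathrm V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\renewcommand{\H}{\mathrm H}

\title[Rees algebras of ideals with a prescribed radical]{Gorensteinness in Rees algebras of ideals with a prescribed radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fka$ be an ideal of height at least two in a Noetherian local ring $A$. We show that some ideal with the same radical as $\fka$ has a Gorenstein Rees algebra if and only if $A$ is an unmixed homomorphic image of a Gorenstein ring, its canonical module is isomorphic to its $(S_2)$-ification, and $A$ is Gorenstein outside $\V(\fka)$. For example, every complete quasi-Gorenstein local ring of dimension at least two with finite local cohomology has an $\m$-primary ideal whose Rees algebra is Gorenstein. The same construction determines all local rings having a Gorenstein Rees algebra.
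\end{abstract}

\maketitle

\section{Introduction}

All rings below are commutative and Noetherian. We fix a local ring $(A,\m)$ of dimension $d>0$ and write $\R(I)=A[It]\subseteq A[t]$ for the Rees algebra of an ideal $I$.

Kawasaki \cite{K} characterized the local rings having an ideal of positive height with a Cohen-Macaulay Rees algebra. Goto and Iai \cite{GI} drew attention to the corresponding problem for the Gorenstein property, and treated the $\m$-primary ideals $\q^d$, where $\q$ is a parameter ideal. Here we solve the problem, and in height at least two we also determine which radicals can occur.

We call $A$ \emph{unmixed} if $\dim A/\p=d$ for all $\p\in\Ass A$. If $A$ is unmixed and is a homomorphic image of a Gorenstein ring, it has a canonical module $\K_A$, and $\widetilde A=\Hom_A(\K_A,\K_A)$ is its $(S_2)$-ification. Our main result is the following.

\begin{thm}\label{main}
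Let $\fka\ne A$ be an ideal with $\height\fka\ge2$. Then the following two conditions are equivalent.
\begin{enumerate}
\item There is an ideal $I$ such that $\sqrt I=\sqrt\fka$ and $\R(I)$ is Gorenstein.
\item \begin{enumerate}
\item[(i)] $A$ is unmixed and is a homomorphic image of a Gorenstein ring,
\item[(ii)] $\K_A\cong\widetilde A$ as an $A$-module, and
\item[(iii)] $A_\p$ is Gorenstein for every prime ideal $\p\not\supseteq\fka$.
\end{enumerate}
\end{enumerate}
\end{thm}

Nothing is assumed about the characteristic, the residue field, the depth, or the dimension of the non-Cohen-Macaulay locus, and $A$ need not be reduced or excellent. In particular, when (i) and (ii) hold and $A$ is not Gorenstein, $\V(I)$ can be taken to be the non-Gorenstein locus of $A$, provided this locus has codimension at least two. No smaller zero set is possible.

The first Gorenstein Rees algebra over a non-Cohen-Macaulay ring was found by Hochster and Roberts \cite{HR}. Ikeda \cite{Ik} proved that $\K_A\cong A$ whenever $\R(I)$ is Gorenstein and $I$ has grade at least two, and Trung, Vi\^et, and Zarzuela \cite{TVZ} gave a criterion valid in grade one. The implication $(1)\Rightarrow(2)$ belongs to this circle of ideas. The point of Theorem \ref{main} is the converse.

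The closest existence results known to us are these. Suppose that $d\ge2$, that $\H^i_\m(A)=(0)$ for $i\ne1,d$, and that $\H^1_\m(A)$ has finite length. Goto and Iai \cite[Theorem 1.1]{GI} decide when $\R(\q^d)$ is Gorenstein; their conditions force $A$ to have depth one and type one. Further examples are given in \cite{EGIM}. Iai \cite{Ia} constructs a Gorenstein Rees algebra when $d\ge3$, $\K_A\cong A$, and $A$ has finite local cohomology. His ideal has height $d-1$. For $\m$-primary ideals, Theorem \ref{main} gives a complete answer.

\begin{cor}\label{primary}
Let $d\ge2$. Then $A$ has an $\m$-primary ideal with a Gorenstein Rees algebra if and only if $A$ is an unmixed homomorphic image of a Gorenstein ring, $\K_A\cong\widetilde A$, and $\H^i_\m(A)$ has finite length for all $i\ne d$.
\end{cor}

The theorem has content even over a regular local ring, because $\V(\fka)$ need not be a set-theoretic complete intersection, or even equidimensional.

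\begin{cor}\label{graded}
If $A$ is Gorenstein, then every proper ideal of height at least two has the same radical as an ideal $I$ for which both $\R(I)$ and $\bigoplus_{n\ge0}I^n/I^{n+1}$ are Gorenstein.
\end{cor}

Allowing ideals of height one, we obtain the Gorenstein counterpart of Kawasaki's theorem. It applies to every normal local domain with a dualizing complex.

\begin{thm}\label{exist}
The following two conditions are equivalent.
\begin{enumerate}
\item There is an ideal $I$ of positive height such that $\R(I)$ is Gorenstein.
\item $A$ is an unmixed homomorphic image of a Gorenstein ring, and $A_\p$ is Gorenstein whenever $\height\p\le1$.
\end{enumerate}
\end{thm}

We do not claim that the ideal in Theorem \ref{exist} is locally principal on the whole Gorenstein locus.

Several ideas in the proof come from Macaulayfication. The use of annihilators of local cohomology goes back to Faltings \cite{F}. Alternating blow-ups with finite extensions is in the spirit of Brodmann \cite{Br}; see also MacBrough \cite{M}. \v Cesnavi\v cius \cite{C} confines the center by including a high power of the equation of the exceptional divisor. The passage from a blow-up to a Rees algebra follows Lipman \cite{L}. The additional difficulty here is that the anticanonical sheaf of the blow-up must be positive, while each step that improves the singularities makes it less so. We first produce a filtration with as much positivity as we like and with singularities killed by one fixed element. We then improve the singularities by steps that each use up only a fixed amount of it.

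The paper is arranged as follows. Section 2 studies the overring used in a single step, and Section 3 constructs the filtration. Section 4 turns such a filtration into an ideal with a Gorenstein Rees algebra. The results above are proved in Section 5.

\section{The overring obtained by a hypersurface}

Complexes and their morphisms are taken in the derived category, and the unit ideal has height $\infty$. An element $s$ \emph{annihilates} a complex $M$ if $s\cdot\mathrm{id}_M=0$. It then annihilates the truncations of $M$ and every complex $\RHom(M,M')$. If $s$ annihilates the cohomology modules of a bounded complex $M$ and at most $\ell$ of them are nonzero, then $s^\ell$ annihilates $M$.

A dualizing complex $D_B$ of a ring $B$ is \emph{normalized} if $\RG_\p((D_B)_\p)$ is concentrated in degree $\height\p$ for every prime $\p$. It suffices to check this at the minimal primes. We put $\K_B=\H^0(D_B)$ and identify elements of $\K_B$ with morphisms $B\to D_B$. We use Grothendieck duality \cite{RD} freely, and in particular the following facts about a normalized $D_B$.
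\begin{enumerate}
\item[(D1)] The cohomology of $D_B$ lies in degrees $0,\dots,\dim B$. For every ideal $\fkb$, that of $\RG_\fkb(D_B)$ lies in degrees $\ge\height\fkb$. Hence $\H^0_\fkb(\K_B)=\H^1_\fkb(\K_B)=(0)$ if $\height\fkb\ge2$. If $B$ has no embedded primes and $j\ge1$, every prime in $\Supp\H^j(D_B)$ has height at least $j+1$.
\item[(D2)] The complex $D_{B[T]}=D_B\otimes_BB[T]\,dT$ is normalized. If $B'$ is a module-finite $B$-algebra whose minimal primes all lie over primes of height $k$, then $D_{B'}=\RHom_B(B',D_B)[k]$ is normalized, and $\height(\q\cap B)=\height\q+k$ for all $\q\in\Spec B'$.
\end{enumerate}
These rules commute with localization. Applied to a graded algebra of finite type, they give a graded complex independent of the presentation, where $dT$ has the degree of $T$.

Let $D=D_B$ be normalized. Applying $\RHom_B(-,D)$ to a morphism $g:D\to B$ gives a morphism $g^\vee:D\to B$. We call $g$ \emph{symmetric} if $g^\vee=g$. Every $\phi:B\to D$ is equal to its own dual. We call $s\in B$ a \emph{multiplier} for $\phi$ if there is $h:D\to B$ with $h\phi=s\cdot\mathrm{id}_B$ and $\phi h=s\cdot\mathrm{id}_D$.

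\begin{lem}\label{mult}
Let $\phi\in\K_B$.
\begin{enumerate}
\item If $s$ annihilates $\Cone\phi$, then $s^2$ is a multiplier for $\phi$.
\item If $s_1,s_2$ are multipliers, with morphisms $h_1,h_2$, then $s_2h_1=s_1h_2$.
\item If $s$ is a multiplier, with morphism $h$, then $[s]=sh$ is symmetric and independent of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The triangle defining $\Cone\phi$ gives $h,h'$ with $h\phi=s$ and $\phi h'=s$. The morphism $sh=h\phi h'=sh'$ works for $s^2$.

(2) Both sides are equal to $h_1\phi h_2$.

(3) Apply (2) with $s_1=s_2=s$, noting that $h^\vee$ is another choice for $h$.
\end{proof}

For the rest of this section let $u\in B$ be a non-zerodivisor and let $\theta\in(\K_B)_u$ define an isomorphism $B_u\to D_u$. Thus $B_u$ is Gorenstein and $B$ has no embedded primes. Let $s_1,s_2$ be multipliers for some $\phi\in\K_B$, let $c_1,c_2\in B$, and set
$$
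g=c_1[s_1]+c_2[s_2],\qquad b=c_1s_1^2+c_2s_2^2 .
$$
Then $g$ is symmetric, $g\phi=b$, and $\phi g=b$.

Since $\Hom(D,B)$ commutes with localization, there is a symmetric $e:D\to B$ with $e(\theta)=u^r$ for some $r$. For $N>r$ we put
$$
e_N=u^{N-r}e,\qquad z=g(\theta)/u^N\in B_u .
$$
Any two choices of $e$ give the same $e_N$ for large $N$. The ring $P=B[T]$ acts on $B_u$ by $T\mapsto z$. If $B'\subseteq B_u$ is a subring module-finite over $P$, the residue along $T-z$ identifies $(D_{B'})_u$ with $D_u$, and so $\K_{B'}\subseteq B_u\theta$.

\begin{prop}\label{step}
Assume that $\height(u,b)\ge2$. For all large $N$ there is a ring $B'$ with $B[z]\subseteq B'\subseteq B_u$, module-finite over $P$, with the following properties.
\begin{enumerate}
\item $b\in uB'$ and $B'\subseteq B+(c_1,c_2)B_u$.
\item The element $\phi'=u^{-N}\theta$ belongs to $\K_{B'}$, and as a complex of $P$-modules
$$
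\Cone\phi'\cong\bigl(\tau_{\ge2}D\oplus\RHom_B(\tau_{\ge2}D,D)\bigr)[1]\otimes_BP .
$$
\item The formation of $B'$ commutes with localization. If $B$ and $D$ are graded and the data are homogeneous, with $\deg c_1s_1^2=\deg c_2s_2^2$, then $B'$ is graded and $\deg z-\deg\phi'=\deg b-\deg\phi$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Omega=D\otimes_BP$ and $\psi=g-Te_N$, and form a triangle
$$
\Omega\xrightarrow{\ \psi\ }P\xrightarrow{\ i\ }L\xrightarrow{\ q\ }\Omega[1].
$$
After inverting $u$, the morphism $\psi$ is multiplication by $u^N(z-T)$, so $L_u\cong B_u$. We define $B'=\H^0(L)$.

Let $\q$ be a prime of $P$ containing $u$. If $\height\q=1$, then $\q=\p P$ with $b\notin\p$. So $g$ is invertible at $\p$, whence $\psi$ is invertible at $\q$ and $L_\q=0$. If $\height\q\ge2$, then both $\RG_\q(P_\q)$ and $\RG_\q(\Omega_\q[1])$ have cohomology in positive degrees only. In either case the same is true of $\RG_\q(L_\q)$. Therefore $\H^{-1}(L)$, which is $u$-power torsion, vanishes, and no associated prime of $B'$ contains $u$. Thus $B'$ is a finitely generated $P$-submodule of $B_u$ containing $1$. As such it depends only on $\psi$.

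We show next that $B'$ is a ring. Represent $D$ by a bounded above complex $(F,\partial)$ of finitely generated free modules, so that morphisms $D\to B$ are given by linear maps $F^0\to B$. Let $\xi_1,\dots,\xi_n$ generate the cocycles in $F^1$, and choose $\zeta_j\in F^0_u$ with $\partial\zeta_j=\xi_j$. By the form of the mapping cone, $B'$ is generated over $P$ by $1$ and the elements $g(\zeta_j)-z\,e_N(\zeta_j)$. For large $N$ we have $e_N(\zeta_j)\in B$, and then
\begin{equation}\label{gens}
B'=B[z]+\sum_jB[z]\,g(\zeta_j).
\end{equation}
Write $[s_i]=s_ih_i$. For $\zeta,\zeta'\in\{\zeta_1,\dots,\zeta_n\}$ put $p_i=h_i(\zeta)$ and $p_i'=h_i(\zeta')$. Then
$$
g(\zeta)g(\zeta')=b\,(c_1p_1p_1'+c_2p_2p_2')-c_1c_2(s_2p_1-s_1p_2)(s_2p_1'-s_1p_2').
$$
By Lemma \ref{mult}(2), the map $s_2h_1-s_1h_2$ is null-homotopic, hence of the form $\rho\partial$ with $\rho:F^1\to B$. So the second term lies in $B$. Moreover
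$$
b=g(\phi)=z\,e_N(\phi)\in u^{N-r}zB ,
$$
so the first term lies in $zB$ for large $N$. Hence $B'$ is a ring. The last formula and \eqref{gens} give (1). Assertion (3) follows from the construction, since in the graded case $F$, $h_i$, $e$ and $\zeta_j$ can be chosen homogeneous.

It remains to prove (2). Let $\DD=\RHom_P(-,\Omega[1])$. The dual of our triangle exhibits $\DD q:P\to\DD L$ as a cone of $\pm\psi^\vee=\pm\psi$. Hence there is an isomorphism $\iota:L\to\DD L$ with $\iota i=\DD q$. Consider the composite
$$
B'\longrightarrow L\xrightarrow{\ \iota\ }\DD L\longrightarrow\DD B'=D_{B'} .
$$
It is determined by the induced map $B'\to\K_{B'}$. After inverting $u$, that map sends $1$ to the residue of $\pm\theta\,dT/u^N(z-T)$, which is $\pm\phi'$. Thus $\phi'\in\K_{B'}$, and the composite is $\pm\phi'$.

Put $L'=\tau_{\ge1}L$. Then $q$ induces $L'\cong\tau_{\ge1}(\Omega[1])=(\tau_{\ge2}D)[1]\otimes_BP$. The octahedral axiom gives a triangle
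$$
L'\longrightarrow\Cone\phi'\longrightarrow(\DD L')[1]\longrightarrow L'[1],
$$
whose last arrow is the shift of $\DD L'\to\DD L\xrightarrow{\iota^{-1}}L\to L'$. The map $L\to L'$ factors through $q$, and so $\DD L'\to\DD L$ factors through $\DD q=\iota i$. Since $qi=0$, the last arrow vanishes and the triangle splits. Finally, $\DD L'=\RHom_B(\tau_{\ge2}D,D)\otimes_BP$.
\end{proof}

\section{Filtrations with a canonical element of large weight}

In this section and the next, $A$ is unmixed and is a homomorphic image of a Gorenstein ring. It therefore has a normalized dualizing complex $D_A$.

By an \emph{extended Rees algebra} we mean a finitely generated graded $A$-subalgebra $S=\bigoplus_{i\in\Z}F_it^i$ of $A[t,t^{-1}]$ that contains $t^{-1}$. The degree in $t$ is called the \emph{weight} and is written $\wt$. We denote by $S_+$ the ideal generated by the elements of positive weight. Note that $\dim S\le d+1$.

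\begin{lem}\label{basic}
Let $S$ be an extended Rees algebra.
\begin{enumerate}
\item If the graded primes $\p_1,\dots,\p_r$ contain neither $S_+$ nor the graded ideal $\fkb$, then $\fkb$ has a homogeneous element of positive weight outside all of them.
\item If $M$ is a finitely generated graded $S$-module, then $\H^i_{S_+}(M)_n=(0)$ for all $i$ and all large $n$.
\item Every prime containing $t^{-1}$ and $S_+$ has height at least $\height F_1+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that there are no inclusions among the $\p_i$. For each $i$ choose a homogeneous element of positive weight in $\fkb\cap\bigcap_{j\ne i}\p_j$ outside $\p_i$. Raise these elements to a common weight and add them.

(2) Present $S$ as a quotient of $A[U,X_1,\dots,X_r]$ with $\wt U=-1$ and $\wt X_j>0$. The assertion holds for finitely generated free modules over this ring, and follows in general by descending induction on $i$.

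(3) Such a prime is $(t^{-1})+\p S+S_+$ with $\p\supseteq F_1$. It properly contains $\p A[t,t^{-1}]\cap S$, which has height $\height\p$.
\end{proof}

For the rest of this section we assume condition (2) of Theorem \ref{main}, and we put $u=t^{-1}$. The module $\widetilde A/A$ is then supported in $\V(\fka)$.

\begin{lem}\label{generic}
There is an extended Rees algebra $S$ with $\sqrt{F_1}=\sqrt\fka$ such that, for every minimal prime $\q$ of $uS$, the ring $S_\q$ is Gorenstein and $F_1t\not\subseteq\q$.
\end{lem}

\begin{proof}
Let $S^0=A[\fka t,u]$ and $K=\K_{S^0}$. Then $K\subseteq K_u\cong\widetilde A[t,t^{-1}]$. After multiplying by a power of $t$ we may assume that $1\in K$.

The primes of height two at which $S^0$ is not Cohen-Macaulay are minimal in the non-Cohen-Macaulay locus. So they are graded and finite in number. By Lemma \ref{basic}(1) and (3), there is a homogeneous $x\in S^0$ of positive weight outside those of them that contain $u$, and outside the minimal primes of $uS^0$. Replacing $x$ by a power, we have $xK\subseteq A[t,t^{-1}]$. For large $N$ we put
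$$
S=S^0[\,x^2u^{-N},\ xK\,].
$$
The new generators have coefficients in $\fka\widetilde A\cap A$, so $\sqrt{F_1}=\sqrt\fka$.

Map $S^0[X]$ to $S$ by $X\mapsto x^2u^{-N}$. If $k$ is one of finitely many homogeneous generators of $K$, then $(xk)^2=X\cdot u^Nk^2$, and $u^Nk^2$ is integral over $A[u]$ for large $N$. So $S$ is module-finite over $S^0[X]$. By (D2), a minimal prime $\q$ of $uS$ lies over a prime of height two containing $u$ and $x$. That prime is $\p S^0[X]$ for a minimal prime $\p$ of $(u,x)S^0$. Thus $B=S^0_\p$ is Cohen-Macaulay, and $\fka t\not\subseteq\p$ by Lemma \ref{basic}(3). In particular $F_1t\not\subseteq\q$ and $(K_\p)_u=B_u$. There are only finitely many such $\p$, so we may assume that $u^NK_\p^2\subseteq B$.

Let $Z$ be an indeterminate, identify $X$ with $Z^2u^{-N}$, and consider the subring
$$
C=B[X]\oplus K_\p[X]\,Z\ \subseteq\ B_u[Z].
$$
It is a maximal Cohen-Macaulay $B[X]$-module. The projection onto the second summand freely generates the $C$-module $\Hom_{B[X]}(C,K_\p[X])$. Hence $C$ is Gorenstein, as in Reiten's theorem on idealizations \cite{R}. The element $Z-x$ is a non-zerodivisor of $C$. A prime containing $u$ and $Z-x$ also contains $x$, and so has height at least two. Therefore $C/(Z-x)$ is a Gorenstein ring on which $u$ is a non-zerodivisor. It embeds in $B_u$ with image $B[x^2u^{-N},xK_\p]$, and $S_\q$ is a localization of this ring.
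\end{proof}

The next proposition supplies the positivity mentioned in the introduction.

\begin{prop}\label{filtration}
For every integer $\mu>0$ there are an extended Rees algebra $S$ with $\sqrt{F_1}=\sqrt\fka$ and homogeneous elements $y\in S$ and $\phi\in\K_S$ such that $\wt y>0$ and the following conditions hold.
\begin{enumerate}
\item[(a)] $\H^i_{S_+}(S)_0=(0)$ for all $i$.
\item[(b)] $\height(u,y)\ge2$.
\item[(c)] $y$ annihilates the cohomology modules of $\Cone(\phi:S\to D_S)$.
\item[(d)] $\wt\phi=\mu\wt y$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the algebra $S$ of Lemma \ref{generic}, and let $\q_1,\dots,\q_r$ be the minimal primes of $uS$. For each $i$ take a homogeneous element of $\K_S$ that generates it at $\q_i$. Multiply this by a homogeneous element of $\bigcap_{j\ne i}\q_j$ outside $\q_i$, and by a power of an element of $F_1t$ outside $\q_i$, so that the $r$ products have the same weight. Their sum $\phi$ generates $\K_S$ at every $\q_i$. Each minimal prime of $S$ lies in some $\q_i$, so $\phi:S\to\K_S$ is injective.

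By Lemma \ref{basic}(1), there is a homogeneous $y$ of positive weight, outside every $\q_i$, that annihilates the complex $\Cone\phi$. By Lemma \ref{basic}(1) and (3), there is then a homogeneous $x$ of positive weight with $\height(u,x)\ge2$ and $\height(u,x,y)\ge3$. By (D1),
$$
Q:=\H^1_{(u,x)}(S)\cong\H^0_{(u,x)}(\K_S/S\phi).
$$
So $Q$ is finitely generated and $yQ=(0)$. Replacing $x$ by a power, we may assume that $xQ=(0)$. From now on $S$, $\phi$, $x$ and $y$ are fixed.

For $N$ so large that $u^NQ=(0)$, put
$$
P=S[X],\qquad p=u^NX-x,\qquad M=P/pP,\qquad S'=S[xu^{-N}],
$$
where $\wt X=N+\wt x$. The extended Rees algebra $S'$ defines the same radical as $S$, and it is the quotient of $M$ by $\H^0_u(M)$. Up to a shift by $\wt x$, this torsion is the kernel of $p$ on $\H^1_u(S)[X]$. The coefficients of a polynomial in the kernel are killed by powers of $x$, so they lie in $\H^0_x(\H^1_u(S))=Q$. Conversely $p$ kills $Q[X]$. We obtain an exact sequence
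\begin{equation}\label{torsion}
0\longrightarrow Q[X](-\wt x)\longrightarrow M\longrightarrow S'\longrightarrow0 .
\end{equation}

For a finitely generated graded $S$-module $G$, the local cohomology of $G[X]$ with respect to $(S_+,X)$ is the sum of the modules $\H^i_{S_+}(G)X^{-j}$ with $j\ge1$. Apply Lemma \ref{basic}(2) to $G=S$ and $G=Q$. It follows that the local cohomology of $M$ and of $Q[X](-\wt x)$ lies in weights at most $c-N$, with $c$ independent of $N$. So $S'$ satisfies (a) for large $N$. A prime of $S'$ containing $u$ and $y$ contains $x$, and therefore has height at least two by (D2). This gives (b).

Let $\DD=\RHom_P(-,D_P)[1]$. Then $\DD M\cong D_S\otimes^{\mathrm L}_SM$. The element $\phi_M=\phi\,dX/p$ of $\H^0(\DD M)$ has weight $\wt\phi+N$, and it defines a morphism $M\to\DD M$ whose cone $\Cone\phi\otimes^{\mathrm L}_SM$ is annihilated by $y$. By \eqref{torsion}, the cone of $D_{S'}=\DD S'\to\DD M$ is also annihilated by $y$, and it has no cohomology in negative degrees. Hence $\K_{S'}\subseteq\H^0(\DD M)$ and $\phi'=y\phi_M\in\K_{S'}$. The cohomology sequences show that $y^2$ annihilates $\H^j(D_{S'})$ for $j\ge1$, as well as the kernel and the cokernel of $\phi':S'\to\K_{S'}$.

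Thus $(S',y^j,\phi')$ satisfies (a), (b) and (c) for all $j\ge2$ and all large $N$. Since $\wt\phi'=\wt y+\wt\phi+N$, we get (d) by taking $j$ large and $N=(\mu j-1)\wt y-\wt\phi$.
\end{proof}

\section{A sufficient condition for Gorenstein Rees algebras}

We first show that a Cohen-Macaulay blow-up with a suitable anticanonical section is enough.

\begin{prop}\label{last}
Let $\pi:Y\to\Spec A$ be a projective morphism that is an isomorphism over a dense open set $V$. Let $E$ be an effective Cartier divisor with support $Y\setminus\pi^{-1}(V)$ such that $\calO_Y(-E)$ is ample. Assume the following.
\begin{enumerate}
\item $Y$ is Cohen-Macaulay and $\RG(Y,\calO_Y)=A$.
\item The canonical sheaf $\omega_Y=\pi^!D_A$ is freely generated over $V$ by a section $\theta$.
\item There is $g:\omega_Y\to\calO_Y$ that is invertible at the generic points of $E$.
\end{enumerate}
Put $\gamma=g(\theta)\in\H^0(V,\calO_V)$ and $J=\H^0(Y,\calO_Y(-nE))\subseteq A$. Then $A[Jt,\gamma t]$ is Gorenstein for all sufficiently divisible $n$.
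\end{prop}

\begin{proof}
Write $\mathcal L=\calO_Y(-nE)$. Choose $n$ so that the following hold: $\mathcal L$ is very ample; the section ring $P=\bigoplus_{j\ge0}\H^0(Y,\mathcal L^j)$ is $\R(J)$; the sheaves $\mathcal L^j$ and $\omega_Y\otimes\mathcal L^j$ have no higher cohomology for $j\ge1$; and $\theta^{-1}$ extends to a map $e:\omega_Y\to\mathcal L^{-1}$.

The morphism $\rho:Z=\Spec_Y\bigoplus_{j\ge0}\mathcal L^j\to\Spec P$ is proper, and $\mathrm R\rho_*\calO_Z=P$. By duality,
$$
D_P=\mathrm R\rho_*\omega_Z=\bigoplus_{j\ge1}\RG(Y,\omega_Y\otimes\mathcal L^j).
$$
Hence $P$ is Cohen-Macaulay and $\K_P=\bigoplus_{j\ge1}\H^0(Y,\omega_Y\otimes\mathcal L^j)$.

The maps $g$ and $e$ induce maps $\K_P\to P$ of degrees $0$ and $-1$. Consider
$$
\psi=g-Te:\K_P[T]\longrightarrow P[T].
$$
Over $V$ it sends the generator $\theta t$ to $\gamma t-T$. So $\psi$ is injective, and its image is a proper canonical ideal of $P[T]$. By \cite[Proposition 3.3.18]{BH}, the cokernel $R$ of $\psi$ is a Gorenstein ring, and its associated primes have height one in $P[T]$.

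We claim that none of these primes contains $J$. A height one prime containing $J$ is $\p P[T]$ for a height one prime $\p$ of $P$ minimal over $JP$. Since $\height(JP+P_+)\ge2$, the prime $\p$ is a generic point of $E$. Then $g$ is invertible at $\p$, and so $\psi$ is invertible at $\p P[T]$. This proves the claim.

As $\V(J)=\Spec A\setminus V$, the ring $R$ embeds in the ring $\H^0(V,\calO_V)[t]$ of its sections over $V$, with $T\mapsto\gamma t$. Thus $R\cong A[Jt,\gamma t]$.
\end{proof}

The next theorem is the main step. Put $m=2(d+4)^2$ and $\mu=2m(d+1)$.

\begin{thm}\label{criterion}
Let $S=\bigoplus F_it^i$ be an extended Rees algebra with $\height F_1>0$, and let $a\in A$ be a non-zerodivisor. Put $u=at^{-1}$ and $V=\Spec A\setminus\V(aF_1)$. Assume that $D_A|_V\cong\calO_V$ and that some homogeneous $y\in S$ and $\phi\in\K_S$ satisfy conditions {\rm(a)--(d)} of Proposition \ref{filtration} for this $u$. Then $A[It]$ is Gorenstein for some fractional ideal $I$ containing a non-zerodivisor. If $a=1$, $\height F_1\ge2$ and $\wt y>0$, then $I$ can be chosen to be an ideal with $\sqrt I=\sqrt{F_1}$.
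\end{thm}

\begin{proof}
Choose $w>0$ with $F_{iw}=F_w^i$ for all $i\ge0$. The open set $W=\Spec S\setminus\V(S_+)$ is covered by the spectra of the rings $\Lambda=S_v$, where $v$ runs over a finite set of generators of $F_wt^w$. We call these rings \emph{charts}. Their weight zero parts cover $Y_0=\Proj\R(F_w)$, and (a) says that $\RG(Y_0,\calO_{Y_0})=A$.

Define bounded complexes of graded $S$-modules with finitely generated cohomology by
$$
C_0=\Cone\phi,\qquad
C_{k+1}=(\tau_{\ge2}C_k)[1]\oplus\RHom_S(\tau_{\ge2}C_k,D_S)[k+1].
$$
By (c), the element $y^{d+3}$ annihilates $C_0$, and hence it annihilates every $C_k$. Put
$$
\eta=y^m,\qquad\delta=2\wt\eta,\qquad\kappa=\wt\phi .
$$
Then (d) reads $\kappa=(d+1)\delta$.

Let $T_0$ be an indeterminate. We grade $\Lambda_u[T_0]$ by $\Z^2$, the first component being the weight and the second the $T_0$-degree. A generator $\theta_A$ of $D_A|_V$ gives a generator $\theta=\theta_A\,\frac{dt}t\,dT_0$ of its canonical module, of degree $(0,1)$. Put $B_0=\Lambda[T_0]$, $\phi_0=\phi\,dT_0$ and $b_1=\eta^2T_0$.

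\begin{claim}\label{induction}
For $k=1,\dots,d$ there are homogeneous elements $\beta_k\in S$ of positive weight, integers $N_k$, and graded rings $B_{k-1}\subseteq B_k\subseteq\Lambda_u[T_0]$, compatible on the overlaps of charts, with the following properties.
\begin{enumerate}
\item[(i)] $B_k$ contains an element $T_k$ of degree $(N_k+k\delta-\kappa,\,1)$, it is module-finite over $P_k=\Lambda[T_0,\dots,T_k]$, and its part of $T_0$-degree zero is $\Lambda$.
\item[(ii)] $\phi_k=u^{-N_k}\theta\in\K_{B_k}$, and $\Cone\phi_k\cong C_k\otimes_SP_k$ over $P_k$.
\item[(iii)] $b_k\in uB_k$, and $b_{k+1}=\eta^2T_k+\beta_k^2T_{k-1}$ is homogeneous.
\item[(iv)] $\eta$ and $\beta_k$ are multipliers for $\phi_k$.
\item[(v)] For each $\Sigma\subseteq\{1,\dots,k\}$, every prime in $W$ containing $u$, $\eta$ and the $\beta_i$ with $i\in\Sigma$ has height at least $|\Sigma|+2$.
\item[(vi)] Every prime in $W\cap\Supp C_k$ has height at least $k+2$.
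\end{enumerate}
Here $P_k$ is a polynomial ring, and its variables are identified with their images in $B_k$.
\end{claim}

\begin{proof}[Proof of the claim]
We begin with two remarks, valid for any $k\ge0$ for which the construction has been carried out. Note that $\Cone\phi_0\cong C_0\otimes_SP_0$, and that (v) for $k=0$ follows from (b).

First, (D2) gives
\begin{equation}\label{ht}
\height(\q\cap P_k)=\height\q+k\qquad(\q\in\Spec B_k).
\end{equation}
So $\dim B_k\le d+2$, and $\Cone\phi_k$ has at most $d+4$ nonzero cohomology modules. By Lemma \ref{mult}(1), if $s\in S$ annihilates the cohomology of $C_k$, then $s^{2(d+4)}$ is a multiplier for $\phi_k$. In particular $\eta$ is a multiplier for $\phi_k$.

Second, we have
\begin{equation}\label{ht2}
\height(u,b_{k+1})B_k\ge2 .
\end{equation}
Indeed, let $\q\subset P_k$ be a prime containing $u,b_1,\dots,b_{k+1}$. If $\eta\notin\q$, then $\q$ contains $u,T_0,\dots,T_k$. If $\eta\in\q$, put $\Sigma=\{i\mid\beta_i\in\q\}$. Then $\q$ contains $u$, $\eta$, the $\beta_i$ with $i\in\Sigma$, and the $T_{i-1}$ with $1\le i\le k$ and $i\notin\Sigma$. In both cases $\height\q\ge k+2$, by (v) in the second. Since $b_1,\dots,b_k\in uB_k$, the inequality \eqref{ht2} follows from \eqref{ht}.

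Now let $1\le k\le d$, and suppose that the construction has been carried out up to $k-1$. Over $P_{k-1}$ we have
$$
\tau_{\ge2}D_{B_{k-1}}\cong\tau_{\ge2}\Cone\phi_{k-1}\cong(\tau_{\ge2}C_{k-1})\otimes_SP_{k-1}.
$$
By (D1) the support of this complex has height at least three in $B_{k-1}$, and so at least $k+2$ in $P_{k-1}$. Since $\Supp C_k=\Supp\tau_{\ge2}C_{k-1}$, we get (vi).

Consider the primes in $W$ that are minimal over one of the ideals $(u,\eta,\beta_i\mid i\in\Sigma)$ with $\Sigma\subseteq\{1,\dots,k-1\}$. They are graded and have height at most $k+1$, so they are not in $\Supp C_k$. By Lemma \ref{basic}(1), there is a homogeneous element of positive weight, outside all of them, that annihilates the cohomology of $C_k$. Let $\beta_k$ be a high power of this element. Then (v) holds. Define $N_k$ by
\begin{equation}\label{N}
N_k+(k+1)\delta-\kappa=2\wt\beta_k+\wt T_{k-1}.
\end{equation}
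By increasing the power we can make $N_k$ as large as we wish.

By \eqref{ht2}, Proposition \ref{step} applies to $B_{k-1}$ and $\phi_{k-1}$ with
$$
g=T_{k-1}[\eta]+T_{k-2}[\beta_{k-1}],\qquad b=b_k,\qquad N=N_k,
$$
the second summand of $g$ being omitted if $k=1$. Put $B_k=B'$ and $T_k=z$. For large $N_k$ this works on all charts. The results agree on overlaps, by Lemma \ref{mult}(3) and Proposition \ref{step}(3).

By Proposition \ref{step}(3), the element $T_k$ has $T_0$-degree one and
$$
\wt T_k-\wt\phi_k=\delta+\wt T_{k-1}-\wt\phi_{k-1}=k\delta-\kappa .
$$
As $\wt\phi_k=N_k$, its degree is as stated in (i), and \eqref{N} says that $b_{k+1}$ is homogeneous. The remaining assertions of (i) and (iii) follow from Proposition \ref{step}(1). Assertion (ii) follows from Proposition \ref{step}(2) and the definition of $C_k$, because
$$
\RHom_{B_{k-1}}(-,D_{B_{k-1}})=\RHom_{P_{k-1}}(-,D_{P_{k-1}})[k-1].
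$$
Finally, (iv) follows from the first remark.
\end{proof}

Put $B=B_d$ and $b=b_{d+1}$. Since $\dim S\le d+1$, assertion (vi) shows that $C_d$ vanishes on $W$. Thus $B$ is Gorenstein and $D_B=B\phi_d$. Moreover, the equality $\kappa=(d+1)\delta$ gives
\begin{equation}\label{balance}
\deg b=(N_d,1)=\deg\phi_d .
\end{equation}

We now construct the scheme required in Proposition \ref{last}. Let $Y$ be the scheme over $Y_0$ obtained by gluing the spectra of the rings $(B_{T_j})_{(0,0)}$, for $0\le j\le d$ and all charts. The rings $B_{T_j}$ glue to a sheaf $\calC=\bigoplus_{\chi\in\Z^2}\calC_\chi$ of algebras on $Y$ with $\calC_{(0,0)}=\calO_Y$. The ring $B_{T_j}$ has the units $v$ and $T_j^wv^{-\wt T_j}$, of degrees $(w,0)$ and $(0,w)$. So $\calC_\chi$ is invertible for $\chi\in w\Z^2$.

Over each chart, the elements $T_j^wv^{-\wt T_j}$ define a finite morphism to a projective space. Hence $Y\to Y_0$ is projective, and $\calC_{(0,w)}$ is relatively ample. Since $B_u=\Lambda_u[T_0]$, the morphism $\pi:Y\to\Spec A$ is an isomorphism over $V$. The section $u^w$ of $\calC_{(-w,0)}$ defines an effective Cartier divisor with support $Y\setminus\pi^{-1}(V)$, and the section $T_0^w$ of $\calC_{(0,w)}$ has no zeros over $V$. For large $r$, the divisor
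$$
E=r\operatorname{div}(u^w)-\operatorname{div}(T_0^w)
$$
is therefore effective with support $Y\setminus\pi^{-1}(V)$, and $\calO_Y(-E)=\calC_{(rw,w)}$ is ample.

The algebra $\calC$ is module-finite over $\bigoplus_{\chi\in w\Z^2}\calC_\chi$, whose spectrum is a $\mathbb G_m^2$-torsor over $Y$. Duality for this finite extension shows that $\pi^!D_A$ is the degree $(0,0)$ part of the normalized dualizing complex $\calC\phi_d$ of $\calC$. Hence $Y$ is Cohen-Macaulay and
$$
\omega_Y=\calC_{-\deg\phi_d}\,\phi_d .
$$
Over $V$ this sheaf is generated by $\theta/T_0$.

Next we compute cohomology, using for the moment only the $T_0$-degree. Graded local duality over $\Lambda$ gives
$$
\RHom_\Lambda\bigl(\RG_{(T_0,\dots,T_d)}(B)_0,\,D_\Lambda\bigr)\cong\RHom_{P_d}(B,D_{P_d})_0[d+1]=(B\phi_d)_0[1].
$$
The right side vanishes, since $\phi_d$ has $T_0$-degree one. So the part of $T_0$-degree zero of the \v Cech complex of $B$ on $T_0,\dots,T_d$ is quasi-isomorphic to the corresponding part of $B$, which is $\Lambda$. Taking weight zero, we see that the derived direct image of $\calO_Y$ on $Y_0$ is $\calO_{Y_0}$. Hence $\RG(Y,\calO_Y)=A$.

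By \eqref{balance}, the rule $g(c\phi_d)=cb$ defines a map $g:\omega_Y\to\calO_Y$. Let $\xi$ be a generic point of $E$. Every homogeneous element of $\calC_\xi$ has a power that is a unit times an element of $\calO_{Y,\xi}$. So every homogeneous non-unit lies in the radical of the proper ideal $u\calC_\xi$. By \eqref{ht2}, $b$ is a unit of $\calC_\xi$, and $g$ is invertible at $\xi$.

Proposition \ref{last} now shows that $A[It]$ is Gorenstein for $I=J+A\gamma$, where $\V(J)=\Spec A\setminus V$ and
$$
\gamma=g(\theta/T_0)=u^{N_d}\bigl(\eta^2T_d+\beta_d^2T_{d-1}\bigr)/T_0 .
$$

Suppose finally that $a=1$, $\height F_1\ge2$ and $\wt y>0$. By (D1) and duality,
$$
\H^0(V,\calO_V)=\widetilde A,\qquad\H^0(V,\omega_V)=\K_A=\H^0(Y,\omega_Y).
$$
Thus $\theta/T_0$ is a global section of $\omega_Y$, and $\gamma\in\H^0(Y,\calO_Y)=A$. The elements $T_j/T_0$ lie in $\widetilde A[t,t^{-1}]$, while $\eta$ and $\beta_d$ have coefficients in $F_1$. Hence $\gamma\in F_1\widetilde A\cap A\subseteq\sqrt{F_1}$, and $\sqrt I=\sqrt{F_1}$.
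\end{proof}

\section{Proof of the main theorem}

We return to an arbitrary local ring $A$. The necessary conditions are essentially known (cf.\ \cite{Ik,TVZ}), but we include the short argument.

\begin{lem}\label{necessary}
Suppose that $\height I>0$ and that $R=\R(I)$ is Gorenstein. Then condition $(2)$ of Theorem \ref{exist} holds, and $D_A|_V\cong\calO_V$ for $V=\Spec A\setminus\V(I)$.
\end{lem}

\begin{proof}
The ring $A=R/R_+$ is a homomorphic image of $R$. If $\p\in\Ass A$, then $\p^*=\p A[t]\cap R$ is an associated prime of the Cohen-Macaulay ring $R$. So $\p$ is minimal, $I\not\subseteq\p$, and
$$
\dim A/\p+1=\dim R/\p^*=d+1 .
$$
Thus $A$ is unmixed.

The graded canonical module of $R$ is a shift of $R$. Over $V$ the algebra $R$ is $\calO_V[t]$, so $V$ is Gorenstein and this module is $\omega_V[t]\,dt$. Comparing the components of lowest degree gives $\omega_V\cong\calO_V$.

It remains to treat a prime $\p\supseteq I$ of height one. Localizing at $\p$ and enlarging the residue field, we may assume that $d=1$ and that $I$ has a principal reduction $cA$. Then $c,ct$ is a homogeneous system of parameters of $R$, and hence a regular sequence. For $x\in I$ we have $x\cdot ct=c\cdot xt$, so $x\in cR\cap A=cA$. Thus $R=A[ct]$ is a polynomial ring over $A$, and $A$ is Gorenstein.
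\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V=\Spec A\setminus\V(\fka)$.

$(1)\Rightarrow(2)$. Lemma \ref{necessary} gives (i), (iii), and $\omega_V\cong\calO_V$. Since $\height\fka\ge2$, we get
$$
\K_A=\H^0(V,\omega_V)\cong\H^0(V,\calO_V)=\widetilde A .
$$

$(2)\Rightarrow(1)$. By (iii) we have $\widetilde A|_V=\calO_V$, and so $D_A|_V\cong\calO_V$ by (ii). Take $S$, $y$ and $\phi$ from Proposition \ref{filtration}, with $\mu=4(d+1)(d+4)^2$. Theorem \ref{criterion}, applied with $a=1$, gives the required ideal.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{primary} and \ref{graded}]
Assume (i) and (ii) of Theorem \ref{main}. The modules $\H^i_\m(A)$ with $i\ne d$ have finite length exactly when $A$ is Cohen-Macaulay on the punctured spectrum. By (ii), a Cohen-Macaulay localization of $A$ is Gorenstein. So Corollary \ref{primary} is the case $\fka=\m$ of the theorem.

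If $A$ is Gorenstein, condition (2) holds for every $\fka$. When $A$ and $\R(I)$ are Gorenstein and $\height I\ge2$, the associated graded ring of $I$ is Gorenstein by \cite{Hu} (see also \cite[Theorem 3.1]{Ik}). This gives Corollary \ref{graded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
The implication $(1)\Rightarrow(2)$ is contained in Lemma \ref{necessary}.

Assume (2). Since $A$ is generically Gorenstein, there is a non-zerodivisor $a\in\m$ with $(D_A)_a\cong A_a$. The ring $A$ is Gorenstein at the finitely many minimal primes of $aA$, so some $\phi\in\K_A$ generates $\K_A$ at all of them. Choose $y\in A$ outside these primes that annihilates the cohomology of $\Cone\phi$. Then $\height(a,y)\ge2$.

Take $S=A[t,t^{-1}]$, so that $S_+=S$ and (a) holds. The elements $y$ and $\phi\,dt/t$ have weight zero and satisfy (b), (c) and (d) for $u=at^{-1}$. By Theorem \ref{criterion}, the ring $A[It]$ is Gorenstein for some fractional ideal $I$ containing a non-zerodivisor. Multiplying $I$ by a suitable non-zerodivisor gives a proper ideal of positive height with an isomorphic Rees algebra.
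\end{proof}

We end with rings that satisfy the standing hypotheses of \cite[Theorem 1.1]{GI} but for which its equivalent conditions fail.

\begin{ex}
Let $B=k[[X_1,\dots,X_d]]$ be a power series ring over a field $k$, with $d\ge2$ and maximal ideal $\n$. Let $A=k+\n^r$ with $r\ge2$. Then $\R(\q^d)$ is not Gorenstein for any parameter ideal $\q$ of $A$, but $\R(I)$ is Gorenstein for some $\m$-primary ideal $I$.
\end{ex}

\begin{proof}
We have $\widetilde A=B\cong\K_A$ and $\H^i_\m(A)=(0)$ for $i\ne1,d$. The module $\H^1_\m(A)\cong\n/\n^r$ is killed by $\m=\n^r$ and has length at least $d\ge2$, so it does not have type one. The first assertion follows from \cite[Theorem 1.1]{GI}, and the second from Corollary \ref{primary}.
\end{proof}

\end{document}
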